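\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}

\begin{document}
\title[Triple lines and cubic curves]{Triple Lines and Cubic Curves\\ --- a proof by counting rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elekes and Szab\'o proved that an irreducible real algebraic curve which
carries $n$ points with $cn^2$ triple lines is a cubic, once $n$ is large.
We give a short proof of this theorem and of its version for three curves,
with the bound $O(n^{9/5})$ in the non-cubic case. The proof uses neither the
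Elekes--Szab\'o theorem on surfaces, nor an incidence theorem, nor the group
law of a cubic. Apart from textbook facts on algebraic and semialgebraic
sets, it needs only calculus and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

The Orchard Problem of Jackson and Sylvester asks how many lines can pass
through exactly three points of an $n$-element planar set. For large $n$ the
answer is $\lfloor n(n-3)/6\rfloor+1$, by a theorem of Green and
Tao~\cite{GT}. Much less is known about sets which only come within a
constant factor of this maximum.

\begin{defn}
A \emph{triple line} of a set $\CH\subset\BR^2$ is a line that contains at
least three of its points. A \emph{triple line of} $(\CH_1,\CH_2,\CH_3)$ is a
line that contains three distinct points $P_1\in\CH_1$, $P_2\in\CH_2$,
$P_3\in\CH_3$.
\end{defn}

\begin{ex}\label{ex:cubic}
If the line $y=ux+v$ meets the curve $y=x^3$ in three points, then their
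abscissae add up to zero. Hence the points $(i,i^3)$ with $|i|\le n$ have
quadratically many triple lines. On a general cubic the sum of the three
abscissae need not vanish, but by Vi\`ete's formula it is a polynomial of
degree at most one in $v$, for each fixed $u$.
\end{ex}

Our aim is to show directly that many triple lines force this behaviour of
the sum, and that this behaviour forces a cubic.

\section{Problems and results}

\subsection*{The background}

Elekes and Szab\'o \cite[Conjecture 2.1]{ES13} conjectured that a large set
with quadratically many triple lines always has ten points on a cubic. Their
main theorem treats sets which lie on a curve of bounded degree, and it is
this theorem that we reprove.

\subsection*{Results}

An \emph{irreducible curve of degree $d$} is the real zero set of an
irreducible polynomial of degree $d$ in $\BR[x,y]$. A union of such curves
\emph{is a cubic} if the product of their defining polynomials, without
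repetitions, has degree three. Implied constants depend only on $d$.

\begin{thm}\label{thm:one}
Any $n$ points on an irreducible curve of degree $d\ne3$ have $O(n^{9/5})$
triple lines. In particular, if $n$ points on an irreducible curve of degree
$d$ have at least $cn^2$ triple lines and $n>n_0(c,d)$, then the curve is a
cubic.
\end{thm}

The second sentence is \cite[Theorem 2.2]{ES13}. We prove the more general
Theorem~\ref{thm:three}, which contains the three-curve ``gap version''
\cite[Theorem 4.1]{ES13}.

\subsection*{Earlier work}

The proof in \cite{ES13} has two stages. The theorem of \cite{ES12} on
surfaces that meet a Cartesian product in many points provides a local group
law. Configurations of points and lines, called cantilevers, then recover the
cubic from this law. Raz, Sharir and de Zeeuw \cite{RSZ} simplified both
stages and obtained $O(n^{11/6})$, even over $\mathbb{C}$. Their surface
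theorem needs an incidence bound and a substantial analysis of the components
shared by certain auxiliary curves. Solymosi and Zahl \cite{SZ} kept these two
ingredients and lowered the exponent in the real surface theorem to $12/7$.

We use none of these theorems, but we borrow several ideas.
\begin{itemize}
\item Counting only pairs that are close in the order of the reals is the
proximity method of \cite{SZ}.
\item The map from a rectangle to the values of a function at its corners,
and the Jacobian of this map, come from Tao \cite{Tao} and \cite{RSZ}.
\item The expression $\partial_x\partial_y\log|f_x/f_y|$ is, up to
normalisation, Blaschke's curvature of a $3$-web \cite{BB}. It serves as a
test for group structure in \cite{ER,ES12}, and its non-vanishing is the
hypothesis of discretised estimates of Raz and Zahl \cite{RZ}. For a related
recent criterion see Makhul \cite{Mak}.
\item Lemmas \ref{lem:reiss} and \ref{lem:curv} are classical. The first is
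the converse of the Reiss relation, and the power sum argument for it is a
known one; see Wood \cite{Wood}. Together they give the theorem of Graf and
Sauer \cite{GS,BB} on hexagonal webs of lines. We include their short proofs.
\end{itemize}
Our contribution is to cut the surface into cells by the vanishing of the
curvature \emph{before} counting. On a cell without zeros of the curvature,
the Jacobian vanishes at no rectangle at all, so there are no exceptional
curves to analyse. Proximity then makes Cauchy--Schwarz strong enough to
replace the incidence bound.

\subsection*{Plan of the paper}

Section~\ref{sec:lemmas} attaches a function $R$ to three arcs. If $R$
vanishes, we write down a cubic. If it does not, we count rectangles.
Section~\ref{sec:curves} combines the two cases.

\section{Collinearity and curvature}\label{sec:lemmas}

\subsection*{Standard tools}

We use B\'ezout's theorem in the form that coprime polynomials in $\BR[x,y]$
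of degrees $a$ and $b$ have at most $ab$ common zeros.

Call a subset of $\BR^m$ \emph{tame} if it is given by a Boolean combination
of $O(1)$ polynomial equations and inequalities of degree $O(1)$, with
arbitrary real coefficients. A map is tame if its graph is. A \emph{cell} in
$\BR$ is a point or an open interval. A cell in $\BR^{m+1}$ is either the
graph of a continuous function on a cell in $\BR^m$, or the band strictly
between two such graphs $\varphi<\psi$, where $\varphi\equiv-\infty$ and
$\psi\equiv+\infty$ are allowed. Cells are connected. We need two facts, for
$m=O(1)$; see \cite[Chapters 2, 5 and 11]{BPR}.
\begin{enumerate}[(T1)]
\item (Tarski--Seidenberg.) A set defined from tame sets by a first-order
formula of length $O(1)$ is tame. For example, derivatives and fibres of tame
maps are tame.
\item (Cell decomposition.) A tame set is a disjoint union of $O(1)$ tame
cells. In particular it has $O(1)$ connected components.
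\end{enumerate}
Note that an open cell in $\BR^2$ meets each vertical line in an interval,
possibly empty. Any other cell in $\BR^2$ is a point, a vertical interval or
a graph. It therefore contains at most $n$ points of a product $X\times Y$
with $|X|,|Y|\le n$.

\subsection*{Collinearity on three arcs}

Let $g_1,g_2,g_3$ be analytic functions on open intervals, not necessarily
distinct.

\begin{defn}\label{defn:S}
The \emph{collinearity surface} $S\subset\BR^3$ consists of the triples
$(x_1,x_2,x_3)$ of distinct numbers for which the points $(x_i,g_i(x_i))$ lie
on a line $y=ux+v$ and
\[
t_i:=g_i'(x_i)-u\ne0\qquad(i=1,2,3).
\]
\end{defn}

Apply the implicit function theorem to the equations $g_i(x_i)=ux_i+v$. It
shows that $S$ is an analytic surface with local coordinates $(u,v)$, on which
\begin{equation}\label{eq:basic}
t_i\,dx_i=x_i\,du+dv\qquad(i=1,2,3).
\end{equation}
The Jacobian of $(x_1,x_2)$ with respect to $(u,v)$ is
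$(x_1-x_2)/(t_1t_2)\ne0$. So $(x_1,x_2)$ are local coordinates too, and near
each of its points $S$ is the graph of an analytic function $x_3=f(x_1,x_2)$.
We write $\partial_u,\partial_v$ for the partial derivatives in the first
coordinate system and $\partial_1,\partial_2$ for those in the second.

Example~\ref{ex:cubic} suggests that we look at
\begin{equation}\label{eq:R}
\sigma:=\partial_v(x_1+x_2+x_3)=\sum_{i=1}^3\frac1{t_i},
\qquad
R:=\partial_v\sigma=-\sum_{i=1}^3\frac{g_i''(x_i)}{t_i^3}.
\end{equation}

\begin{lem}[``Cubic lemma'']\label{lem:reiss}
If $R=0$ on a non-empty open subset of $S$, then some polynomial of degree
three vanishes on a subarc of the graph of each $g_i$.
\end{lem}

\begin{proof}
Work in a small disc of the $(u,v)$-plane on which $R=0$, and put
$p_k=(x_1^k+x_2^k+x_3^k)/k$. By \eqref{eq:basic} we have
$\partial_ux_i=x_i\,\partial_vx_i$, so $\partial_up_k=\partial_vp_{k+1}$.
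Hence
\[
\partial_v^{\,k+1}p_k=\partial_u^{\,k-1}\partial_v^{\,2}p_1
=\partial_u^{\,k-1}R=0\qquad(k=1,2,3).
\]
Fix $u$. Then $p_k$ is a polynomial in $v$ of degree at most $k$. By Newton's
identities, so is the $k$-th elementary symmetric function $e_k$ of
$x_1,x_2,x_3$. Thus
\[
Q(x,v):=x^3-e_1(v)x^2+e_2(v)x-e_3(v)
\]
is a polynomial of total degree three, and $Q(x_i,v)=0$. This means that
$Q(x,y-ux)$ vanishes at $(x_i,g_i(x_i))$. As $v$ varies, $x_i$ runs through an
interval, because $\partial_vx_i\ne0$.
\end{proof}

\begin{lem}[``Curvature lemma'']\label{lem:curv}
If $S$ is written locally as $x_3=f(x_1,x_2)$, then $\partial_1f$ and
$\partial_2f$ do not vanish, and
\[
\partial_1\partial_2\log\left|\frac{\partial_1f}{\partial_2f}\right|
=\frac{t_1t_2}{x_1-x_2}\,R .
\]
\end{lem}

\begin{proof}
Eliminating $du$ and $dv$ from \eqref{eq:basic} gives
\[
(x_2-x_3)t_1\,dx_1+(x_3-x_1)t_2\,dx_2+(x_1-x_2)t_3\,dx_3=0 .
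\]
The three coefficients are non-zero. Hence so are $\partial_1f$ and
$\partial_2f$, and $\partial_1f/\partial_2f=\lambda_2/\lambda_1$, where
\[
\lambda_1=\frac{(x_2-x_1)(x_3-x_1)}{t_1},\qquad
\lambda_2=\frac{(x_1-x_2)(x_3-x_2)}{t_2}.
\]
Keep $x_1$ fixed, that is, turn the line about its first point. By
\eqref{eq:basic}, $\partial_2v=-x_1\partial_2u$, and so
$t_j\,\partial_2x_j=(x_j-x_1)\,\partial_2u$ for $j=2,3$. Also
$\partial_2t_1=-\partial_2u$. Therefore
\[
\partial_2\log|\lambda_1|
=\Bigl(\frac1{t_2}+\frac1{t_3}+\frac1{t_1}\Bigr)\partial_2u
=\sigma\,\partial_2u .
\]
By symmetry, $\partial_1\log|\lambda_2|=\sigma\,\partial_1u$. The chain rule
now gives
\[
\partial_1\partial_2\log\left|\frac{\lambda_2}{\lambda_1}\right|
=\partial_2\sigma\,\partial_1u-\partial_1\sigma\,\partial_2u
=\partial_v\sigma\,(\partial_1u\,\partial_2v-\partial_2u\,\partial_1v).
\]
The last bracket is the Jacobian of $(u,v)$ with respect to $(x_1,x_2)$,
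which is $t_1t_2/(x_1-x_2)$.
\end{proof}

\subsection*{Surfaces and rectangles}

In this subsection $U\subset\BR^2$ is an open cell and $f:U\to\BR$ is a tame
analytic function such that
\begin{equation}\label{eq:hyp}
f_x,\quad f_y\quad\text{and}\quad
K:=\partial_x\partial_y\log|f_x/f_y|\quad\text{have no zero in }U.
\end{equation}
A \emph{rectangle} is a set $[x,x']\times[y,y']\subset U$ with $x<x'$ and
$y<y'$. Its corners are $A=(x,y)$, $B=(x',y)$, $C=(x',y')$ and $D=(x,y')$.

\begin{lem}[``Rectangle lemma'']\label{lem:rect}
Only $O(1)$ rectangles have given corner values $f(A),f(B),f(C),f(D)$.
\end{lem}

\begin{proof}
The corner values form a tame map of $(x,x',y,y')$, defined on an open subset
of $\BR^4$. Its Jacobian is
\[
\begin{vmatrix}
f_x(A)&0&f_y(A)&0\\
0&f_x(B)&f_y(B)&0\\
0&f_x(C)&0&f_y(C)\\
f_x(D)&0&0&f_y(D)
\end{vmatrix}
=\bigl(\rho(B)\rho(D)-\rho(A)\rho(C)\bigr)\prod_{P\in\{A,B,C,D\}}f_y(P),
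\]
where $\rho=f_x/f_y$. Since $K$ has constant sign on the rectangle,
\[
\log\left|\frac{\rho(A)\rho(C)}{\rho(B)\rho(D)}\right|
=\int_x^{x'}\!\!\int_y^{y'}K\ne0 .
\]
So the Jacobian never vanishes, and every fibre of the map is discrete. A
discrete tame set has $O(1)$ points by (T2).
\end{proof}

\begin{lem}[``Counting lemma'']\label{lem:count}
If $X,Y,Z\subset\BR$ have at most $n$ elements each, then only $O(n^{9/5})$
points $(x,y)\in U\cap(X\times Y)$ satisfy $f(x,y)\in Z$.
\end{lem}

\begin{proof}
Call these points \emph{marked}, and let $M$ be their number. By (T2), the
horizontal lines at the heights $y\in Y$ meet $U$ in $O(n)$ disjoint
intervals altogether. On each interval, join consecutive marked points. This
gives at least $M-O(n)$ \emph{segments}, all contained in $U$.

Let $k\ge1$. Call two elements of $X$, or of $Z$, \emph{close} if their
positions in the increasing order of that set differ by at most $k$. The
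segment from $(x,y)$ to $(x',y)$, where $x<x'$, is \emph{short} if $x,x'$ are
close in $X$ and $f(x,y),f(x',y)$ are close in $Z$. Otherwise it is
\emph{long}. Along one interval both $x$ and $f$ are strictly monotone, so the
interval carries at most $2n/k$ long segments. Thus there are $O(n^2/k)$ long
segments in all.

Let $N\le n^2$ be the number of short segments, and let $N_p$ of them lie
above the pair $p=(x,x')$. There are at most $nk$ pairs $p$ to consider. Two
short segments above the same pair are the bottom and the top of a rectangle,
because $U$ meets vertical lines in intervals. The corner values of this
rectangle form two close pairs in $Z$, which can be chosen in at most
$(2nk)^2$ ways. So $\sum_p\binom{N_p}2=O((nk)^2)$ by Lemma~\ref{lem:rect}, and
Cauchy--Schwarz gives
\[
N^2\le nk\sum_pN_p^2=nk\Bigl(N+2\sum_p\binom{N_p}2\Bigr)=O\bigl((nk)^3\bigr).
\]
Hence $M=O\bigl(n+n^2/k+(nk)^{3/2}\bigr)$. Take $k=n^{1/5}$.
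\end{proof}

\section{Theorems on curves}\label{sec:curves}

\subsection*{Triple lines on three curves}

\begin{thm}\label{thm:three}
Let $\Gamma_1,\Gamma_2,\Gamma_3\subset\BR^2$ be irreducible curves of degree
at most $d$, possibly coinciding, and let $\CH_i\subset\Gamma_i$ have at most
$n$ points each. Then either $\Gamma_1\cup\Gamma_2\cup\Gamma_3$ is a cubic,
or $(\CH_1,\CH_2,\CH_3)$ has $O(n^{9/5})$ triple lines.
\end{thm}

Thus, for any fixed $\eta<1/5$ and $c>0$, the existence of $cn^{2-\eta}$
triple lines forces a cubic when $n>n_0(c,d,\eta)$. This is
\cite[Theorem 4.1]{ES13}, with an absolute $\eta$. Theorem~\ref{thm:one} is
the case of three equal curves and three equal sets.

\begin{proof}
Let $F_i$ be the irreducible polynomial of $\Gamma_i$. Rotate the axes so that
no $\Gamma_i$ is a vertical line. By B\'ezout's theorem, $\partial_yF_i$
vanishes at $O(1)$ points of $\Gamma_i$. By (T2), the rest of $\Gamma_i$
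consists of $O(1)$ points and $O(1)$ graphs of tame continuous functions on
open intervals. These functions are analytic by the implicit function theorem.

Discard the triple lines that are vertical, that use one of the $O(1)$ points
just mentioned, or that are tangent to one of the graphs at a point of the
corresponding $\CH_i$. There are $O(n)$ such lines. Now fix one graph $g_i$ on
each $\Gamma_i$; there are $O(1)$ choices. Let $S$ be the collinearity surface
of $g_1,g_2,g_3$, and let $X_i$ be the set of abscissae of $\CH_i$. Each
remaining triple line gives a point of $S\cap(X_1\times X_2\times X_3)$ for
one of the choices, and this point determines the line. So it suffices to
count these points.

By (T1) and \eqref{eq:R}, the subsets $\{R=0\}$ and $\{R\ne0\}$ of $S$ are
tame. Split each of them into $O(1)$ tame cells. Since $S$ is locally a graph
over the $(x_1,x_2)$-plane, none of these cells is a band. So each is the
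graph of a continuous function $f$ on a cell $U\subset\BR^2$. If $U$ is not
open, this graph contains at most $n$ points of $X_1\times X_2\times X_3$. If
$U$ is open, then by continuity $f$ agrees near each point with the analytic
function that describes $S$ there. Hence $f$ is analytic and its graph is open
in $S$. There are two cases for such a graph.

If $R\ne0$ on it, then $f$ satisfies \eqref{eq:hyp} by Lemma~\ref{lem:curv}.
By Lemma~\ref{lem:count}, the graph contains $O(n^{9/5})$ points of
$X_1\times X_2\times X_3$.

If $R=0$ on it, then Lemma~\ref{lem:reiss} provides a polynomial of degree
three with infinitely many zeros on each $\Gamma_i$. By B\'ezout's theorem it
is divisible by each $F_i$. So the product $G$ of the $F_i$, without
repetitions, has degree at most three. The graph also provides infinitely many
lines with three distinct zeros of $G$, and $G$ vanishes identically on only
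finitely many lines. Hence $\deg G=3$, and the union of the curves is a cubic.
\end{proof}

\subsection*{Four points on a line, and few directions}

The two applications \cite[Theorems 2.3 and 2.4]{ES13} follow by the
deductions given there.

\begin{cor}
Let $\CH$ be a set of $n$ points on an irreducible curve $\Gamma$ of degree
$d$.
\begin{enumerate}[(i)]
\item Only $O(n^{9/5})$ lines contain four points of $\CH$.
\item If the lines spanned by $\CH$ have at most $Cn$ directions and
$n>n_0(C,d)$, then $d\le2$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) If $d=3$ there is no such line. Otherwise use Theorem~\ref{thm:one}.

(ii) Suppose that $d\ge3$. Then $\CH$ spans at least $\binom n2/\binom d2$
lines. Each is a triple line of $(\CH,\CH,\mathcal D)$, where $\mathcal D$ is
the set of their points at infinity. Move $\CH\cup\mathcal D$ into the affine
plane by a projective map. The union of $\Gamma$ and a line is not a cubic, so
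Theorem~\ref{thm:three} gives $n^2=O(\max(n,Cn)^{9/5})$. This fails for
large $n$.
\end{proof}

\section{Concluding remarks}

\begin{rem}
With an incidence theorem in place of Cauchy--Schwarz, the same proof reaches
the exponent $12/7$ of \cite{SZ}. Fox, Pach, Sheffer, Suk and Zahl
\cite[Theorem 1.1]{FPSSZ} show that a $K_{s,s}$-free bipartite graph between
two sets of at most $m$ points of $\BR^2$ has $O(m^{4/3})$ edges, provided
that adjacency is a tame relation and $s=O(1)$.

In Lemma~\ref{lem:count}, join a close pair $x<x'$ of $X$ to a close pair
$(z,z')$ of $Z$ if some real $y$ satisfies
\[
[x,x']\times\{y\}\subset U,\qquad f(x,y)=z,\qquad f(x',y)=z'.
\]
Such a $y$ is unique, since $f$ is strictly monotone on vertical intervals. So
distinct short segments give distinct edges. By Lemma~\ref{lem:rect}, two
different pairs $(z,z')$ have $O(1)$ common neighbours. Hence
$N=O((nk)^{4/3})$, and $k=n^{2/7}$ gives $O(n^{12/7})$ in
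Lemma~\ref{lem:count} and in Theorem~\ref{thm:three}.
\end{rem}

Like \cite{ES13}, we work in the real plane. The order of the reals is used
twice: to define the segments, and to see that the integral of $K$ is not
zero. So our argument does not give the complex theorem of \cite{RSZ}.

\begin{prob}
Is there an equally direct proof for curves in $\mathbb{C}^2$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy,
\emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{BB} W. Blaschke and G. Bol,
\emph{Geometrie der Gewebe}, Springer, 1938.

\bibitem{ER} G. Elekes and L. R\'onyai,
A combinatorial problem on polynomials and rational functions,
\emph{J. Combin. Theory Ser. A} 89 (2000), 1--20.

\bibitem{ES12} G. Elekes and E. Szab\'o,
How to find groups? (And how to use them in Erd\H{o}s geometry?),
\emph{Combinatorica} 32 (2012), 537--571.

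\bibitem{ES13} G. Elekes and E. Szab\'o,
On triple lines and cubic curves --- the Orchard Problem revisited,
arXiv:1302.5777 (2013).

\bibitem{FPSSZ} J. Fox, J. Pach, A. Sheffer, A. Suk and J. Zahl,
A semi-algebraic version of Zarankiewicz's problem,
\emph{J. Eur. Math. Soc.} 19 (2017), 1785--1810.

\bibitem{GS} H. Graf and R. Sauer,
\"Uber dreifache Geradensysteme in der Ebene, welche Dreiecksnetze bilden,
\emph{Sitzungsber. Bayer. Akad. Wiss., Math.-Naturwiss. Abt.} (1924),
119--156.

\bibitem{GT} B. Green and T. Tao,
On sets defining few ordinary lines,
\emph{Discrete Comput. Geom.} 50 (2013), 409--468.

\bibitem{Mak} M. Makhul,
A geometric criterion for degeneracy in the Elekes--Szab\'o theorem,
arXiv:2607.03366 (2026).

\bibitem{RSZ} O. E. Raz, M. Sharir and F. de Zeeuw,
Polynomials vanishing on Cartesian products: the Elekes--Szab\'o theorem
revisited, \emph{Duke Math. J.} 165 (2016), 3517--3566.

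\bibitem{RZ} O. E. Raz and J. Zahl,
On the dimension of exceptional parameters for nonlinear projections, and the
discretized Elekes--R\'onyai theorem, arXiv:2108.07311 (2021).

\bibitem{SZ} J. Solymosi and J. Zahl,
Improved Elekes--Szab\'o type estimates using proximity,
\emph{J. Combin. Theory Ser. A} 201 (2024); arXiv:2211.13294.

\bibitem{Tao} T. Tao,
Expanding polynomials over finite fields of large characteristic, and a
regularity lemma for definable sets,
\emph{Contrib. Discrete Math.} 10 (2015), 22--98.

\bibitem{Wood} J. A. Wood,
A simple criterion for local hypersurfaces to be algebraic,
\emph{Duke Math. J.} 51 (1984), 235--237.

\end{thebibliography}

\end{document}
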